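\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}

\title{Closest Product States and Regularized Multipartite Entanglement of Stabilizer and Gaussian States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest overlap between a product state and many copies of a stabilizer or Gaussian state shared by any number of parties. For every stabilizer state, pure or mixed, on qudits of prime dimension, we determine the regularized relative entropy of entanglement and the regularized geometric measure. Both are given by one half-integer that can be computed in polynomial time, and for qubits the limit is reached at two copies. The same number gives the rate at which stabilizer syndromes can be read by local operations and classical communication, with a strong converse. For a graph state it is the least fractional vertex cover number in the local complementation orbit of the graph. In particular, the ring on $n\ge4$ qubits has regularized entanglement $n/2$, which for odd $n$ lies strictly between the standard cut and vertex cover bounds. For bosonic Gaussian states no regularization is needed: a closest product state can always be taken Gaussian, and the geometric measure is additive. The converse proofs pass to phase space, where a classical Brascamp--Lieb inequality applies and symplectic duality makes it tight.
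\end{abstract}

\section{Introduction}\label{Intro}

The entanglement of a pure state of two parties is measured by the entropy of either half. With more parties, two standard replacements are the relative entropy of entanglement $E_R$ \cite{VPRK97} and the geometric measure $E_G$ \cite{WG03}. Neither is additive \cite{WH02,ZCH10}, so rates of information-processing tasks are governed by the regularized measures $E_R^\infty$ and $E_G^\infty$. These involve an optimization over arbitrarily many copies and have been evaluated for few families of states.

This is so even for stabilizer states, which underlie quantum error correction and measurement-based computation. For a graph state, the entanglement across any cut is a lower bound on both measures, and the size of any vertex cover is an upper bound \cite{HEB04,MMV07}. The bounds meet for trees, even rings and square lattices. They differ for odd rings of length at least five, and already for the five-qubit ring the closest product state is not a stabilizer state \cite{Chen10}. There is thus no evident reason for the optimization to stay within the stabilizer formalism. Gaussian states raise the same question: can a non-Gaussian product state be closer than every Gaussian one?

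Our main contribution is an exact answer for both families, for any division of the qudits or modes among the parties. For a stabilizer group $S$, consider two subgroups such that every element of the first commutes with every element of the second \emph{on each party separately}. We show that the regularized entanglement is the rank of $S$ minus the largest possible average rank of such a pair. The following consequences stand out.
\begin{enumerate}[(i)]
\item Non-stabilizer product states can help on one copy of a qubit stabilizer state, but never on two.
\item The vertex cover bound becomes exact once it is made fractional and minimized over local complementations.
\item For Gaussian states, Gaussian product states are optimal on any number of copies, including one.
\end{enumerate}

For the converse, we expand the product state in Weyl operators and discard all phases. What remains is a sum of products of nonnegative functions over a subspace, and a Brascamp--Lieb inequality bounds it in terms of one extremal subspace. This subspace need not describe any quantum state. However, together with a symplectic complement it yields a pair of subgroups of the kind just described.

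For achievability, we spread the two subgroups over several copies with a self-dual code. The local commutators then cancel between the copies, and the resulting operators can be measured in a product basis.

\subsection*{Related Works}

Hein, Eisert and Briegel \cite{HEB04} introduced the cut and vertex cover bounds for the Schmidt measure. Markham, Miyake and Virmani \cite{MMV07} developed them for $E_R$, $E_G$ and local discrimination, and Hajdu\v{s}ek and Murao \cite{HM13} studied when they coincide. The equality of the measures for stabilizer states, and their relation to local discrimination, are due to Hayashi et al.\ \cite{HMMOV06,HMMOV08}.

Our work is closest to \cite{ZCH10} and \cite{DZ25}. Zhu, Chen and Hayashi \cite{ZCH10} proved that $E_G$ is additive for states with nonnegative entries. They also used maximally entangled pairs between two copies to show that a real pure state of $n$ qubits has $E_G^\infty\le n/2$. Our achievability scheme interpolates between this construction and the vertex cover construction. Dartois and Z\'emor \cite{DZ25} computed $E_G$ for the basis states of CSS codes. We remove the CSS restriction, at the necessary price of regularization.

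For a Gaussian state with a positive wave function, optimality of Gaussian product states follows from Lieb's theorem on Gaussian maximizers \cite{Lieb90}. The multilinear form of that theorem concerns positive kernels, whereas a general Gaussian wave function is complex. The classical inequalities that we use are from \cite{Christ13,BJ22} and \cite{CDP15}. The Weyl expansion of a pure state is also the basis of Bell sampling \cite{Mon17,GNW21}.

Section~\ref{Prob} gives the definitions and Section~\ref{Main} states the results. Section~\ref{Fund} uses the five-qubit ring to explain what a second copy changes. Sections~\ref{Upper} and~\ref{Ach} prove the converse and achievability for stabilizer states. Graph states are treated in Section~\ref{Graph} and Gaussian states in Section~\ref{Gauss}. Section~\ref{Disc} discusses special cases and remaining questions, and Section~\ref{Conc} concludes.

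\section{Problem Formulation}\label{Prob}

There are $m$ parties, indexed by $a$. A \emph{product state} is a unit vector $\phi=\bigotimes_a\phi_a$, and a \emph{separable} state is a mixture of product states. For a positive operator $M$ and a state $\rho$, let
\begin{equation*}
h(M)\triangleq\sup_{\phi\text{ product}}\bra\phi M\ket\phi,\qquad
E_G(\rho)\triangleq-\log h(\rho),\qquad
E_R(\rho)\triangleq\inf_{\sigma\text{ separable}}D(\rho\|\sigma).
\end{equation*}
Logarithms are to base two. In $\rho^{\otimes t}$, each party holds its share of all $t$ copies, so $\phi_a$ may be entangled across the copies. For either measure, $E^\infty(\rho)\triangleq\lim_{t\to\infty}E(\rho^{\otimes t})/t$.

In the stabilizer setting, party $a$ holds $n_a$ qudits of prime dimension $p$, and $n=\sum_an_a$. The phase space is $\F_p^{2n}=\bigoplus_a\F_p^{2n_a}$. To $v=(x,z)$ we associate the Weyl operator $W(v)=X^xZ^z=\bigotimes_aW(v_a)$. These operators satisfy
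\begin{equation*}
\Tr W(u)^\dagger W(v)=p^n\delta_{uv},\qquad
W(u)W(v)=e^{2\pi i\,\omega(u,v)/p}\,W(v)W(u).
\end{equation*}
Here $\omega=\sum_a\omega_a$, and $\omega_a(u,v)$ is the symplectic product of the components $u_a$ and $v_a$.

A stabilizer group is given by a subspace $S$ of dimension $k$ on which $\omega$ vanishes, together with a homomorphism $s\mapsto\hat s$ such that $\hat s$ equals $W(s)$ up to a phase. Its projector and its state are
\begin{equation*}
\Pi=p^{-k}\sum_{s\in S}\hat s,\qquad \rho_S=\Pi/p^{n-k}.
\end{equation*}
The state is pure when $k=n$. Replacing $\hat s$ by $\overline{\chi(s)}\hat s$, for a character $\chi$ of $S$, gives the $p^k$ \emph{syndrome projectors} $\Pi_\chi$ and \emph{syndrome states} $\rho_\chi$. The $\Pi_\chi$ sum to the identity, and each is conjugate to $\Pi$ by a Weyl operator.

We use the following notation.
\begin{enumerate}[(i)]
\item $T^\perp$ and $T_a$: the $\omega$-orthogonal complement of a subspace $T$, and its projection onto the component of party $a$.
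\item Locally orthogonal pair: two subspaces $U,V\subseteq S$ such that $\omega_a(u,v)=0$ for all $u\in U$, $v\in V$ and all $a$. A subspace $L$ is \emph{locally commuting} if $(L,L)$ is such a pair.
\item $\mu(S)$ and $\eta(S)$: the quantities
\begin{equation}\label{eq:eta}
\mu(S)\triangleq\max_{(U,V)\text{ locally orthogonal}}(\dim U+\dim V),\qquad
\eta(S)\triangleq k-\tfrac12\mu(S).
\end{equation}
A pair attaining the maximum is called \emph{optimal}.
\item Graph state: for a simple graph $G$ with adjacency matrix $A$ over $\F_2$, the pure qubit state with $S=\{(x,Ax):x\in\F_2^n\}$ and one party per vertex. We write $\eta(G)$ for $\eta(S)$.
\item $\tau_f(G)$: the fractional vertex cover number, that is, the minimum of $\sum_aw_a$ over $w\ge0$ with $w_a+w_b\ge1$ on every edge $ab$.
\end{enumerate}

In the Gaussian setting, party $a$ holds $n_a$ bosonic modes. Means can be removed by local displacements, so we take them to be zero. Covariance matrices are normalized so that the vacuum has covariance $I$. With $\Omega$ the standard symplectic matrix, a positive definite $\Sigma$ is the covariance of a pure Gaussian state exactly when $\Sigma\Omega\Sigma=\Omega$. Let $\mathcal P$ be the set of such matrices that are block diagonal, $\Gamma=\bigoplus_a\Gamma_a$. They describe the Gaussian product states.

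\section{Main Results}\label{Main}

The regularized entanglement of stabilizer states is determined by Theorems~\ref{thm:UB} and~\ref{thm:tight}.

\begin{theorem}\label{thm:UB}
For every stabilizer group $S$, every division among the parties and every $t\ge1$,
\begin{equation*}
h(\Pi^{\otimes t})\le p^{-t\eta(S)}.
\end{equation*}
\end{theorem}

\begin{theorem}\label{thm:tight}
Let $t_0=4$ if $p\equiv3\pmod4$, and $t_0=2$ otherwise. If $t_0$ divides $t$, the bound in Theorem~\ref{thm:UB} is attained by a product of stabilizer states, and $E_R(\rho_S^{\otimes t})=t\eta(S)\log p$. Consequently,
\begin{equation*}
E_R^\infty(\rho_S)=\eta(S)\log p,\qquad
E_G^\infty(\rho_S)=\bigl(\eta(S)+n-k\bigr)\log p.
\end{equation*}
Both quantities are additive on stabilizer states. For fixed $p$, they can be computed in deterministic polynomial time from generators of $S$.
\end{theorem}

The same quantity governs local access to information. A measurement is \emph{separable} if each of its operators is a nonnegative multiple of a separable state. This includes all measurements by local operations and classical communication (LOCC).

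\begin{corollary}\label{cor:access}
Let $N$ equally likely messages be encoded into states $\rho_{\chi_1}\otimes\dots\otimes\rho_{\chi_t}$. Every separable measurement decodes correctly with probability at most $p^{t\mu(S)/2}/N$. If $t_0$ divides $t$, then $N=p^{t\mu(S)/2}$ messages can be decoded without error from a measurement in a fixed product basis.
\end{corollary}

Thus the LOCC and separable capacities both equal $\frac12\mu(S)\log p$, and a strong converse holds. For graph states the answer can be read from the graph.

\begin{theorem}\label{thm:graph}
The graph state of $G$ has
\begin{equation*}
E_R^\infty=E_G^\infty=\eta(G)=\min_{G'}\tau_f(G'),
\end{equation*}
where $G'$ ranges over the graphs obtained from $G$ by local complementations. If $G$ is vertex-transitive, then, with ranks over $\F_2$,
\begin{equation*}
\eta(G)=\min\{n/2,\ \rank A,\ \rank(A+I)\}.
\end{equation*}
\end{theorem}

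For Gaussian states we obtain the single-copy value.

\begin{theorem}\label{thm:gauss}
Let $\psi$ be a pure Gaussian state with covariance $\Sigma$. There is a $\Gamma\in\mathcal P$ such that
\begin{equation}\label{eq:crit}
\bigl[(\Sigma+\Gamma)^{-1}\bigr]_{aa}=\tfrac12\Gamma_a^{-1}\qquad\text{for every party }a.
\end{equation}
Every $\Gamma\in\mathcal P$ satisfying \eqref{eq:crit} gives a closest product state to $\psi$ among all product states, and
\begin{equation*}
E_G(\psi)=\tfrac12\log\det\frac{\Sigma+\Gamma}{2}.
\end{equation*}
For all Gaussian states $\rho$ and $\rho'$, pure or mixed, $h(\rho)$ is attained by a Gaussian product state, and $E_G(\rho\otimes\rho')=E_G(\rho)+E_G(\rho')$.
\end{theorem}

Table~\ref{tab} compares the two families with the CSS states.

\begin{table}[h]
\centering
\caption{Closest Product States in Three Families}\label{tab}
\begin{tabular}{|l|c|c|c|}
\hline
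 & \bfseries CSS & \bfseries Qubit stabilizer & \bfseries Gaussian\\
\hline\hline
Is there always a closest product state in the family? & Yes & No & Yes\\
\hline
Is $E_G$ additive on the family? & Yes & No & Yes\\
\hline
Number of copies that attains $E_G^\infty$ & 1 & 2 & 1\\
\hline
\end{tabular}
\end{table}

\section{The Second Copy and Its Consequences}\label{Fund}

Two stabilizers always commute, but their restrictions to a single party may not. This is what prevents the parties from measuring all stabilizers locally. With a second copy, some of these local commutators can be cancelled. We illustrate the effect with the ring state $\psi$ on five qubits.

\subsection{One Copy Does Not Give the Regularized Value}

Every nontrivial stabilizer of $\psi$ acts on at least three qubits. Hence the outcomes $\epsilon_1,\dots,\epsilon_5\in\{\pm1\}$ of any product-basis measurement are unbiased and uncorrelated, and $\mathbb E(1+\sum_a\epsilon_a)^2=6$. The outcome $(1,\dots,1)$ therefore has probability at most $6/36$, so
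\begin{equation*}
E_G(\psi)\ge\log6>\tfrac52.
\end{equation*}
On two copies, let every party take the Bell state $(\ket{00}+\ket{11})/\sqrt2$, as in \cite{ZCH10}. Since $\psi$ is real, the inner product with $\psi^{\otimes2}$ is $2^{-5/2}\sum_x\psi(x)^2=2^{-5/2}$. Thus $E_G(\psi^{\otimes2})\le5<2E_G(\psi)$.

\subsection{Neither the Cut Bound nor the Cover Bound Is Tight}

Every cut of five qubits carries at most two ebits, and every vertex cover of the ring has at least three vertices. Theorem~\ref{thm:graph} gives the value $5/2$, which is the weight of the fractional cover $w\equiv\frac12$.

In general, a half-integral cover prescribes a measurement on two copies. A vertex of weight $0$ measures $X$ on both copies, a vertex of weight $1$ measures $Z$ on both, and a vertex of weight $\frac12$ measures in the Bell basis.

\subsection{Non-Stabilizer Product States Lose Their Advantage}

Nonzero squared overlaps of qubit stabilizer states are powers of two. By the bound $1/6$ above, a stabilizer product state has squared overlap at most $1/8$ with $\psi$. Chen \cite{Chen10} found a product state with squared overlap $(3+\sqrt3)/36>1/8$. By Theorem~\ref{thm:tight}, no such improvement is possible on an even number of copies of any qubit stabilizer state.

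\section{The Upper Bound}\label{Upper}

We prove Theorem~\ref{thm:UB} in three steps. We first bound the overlap by a sum of nonnegative terms over $S^\perp$. We then bound this sum in terms of one subspace. Finally, we turn that subspace into a locally orthogonal pair.

\subsection{Preliminaries}

The first lemma is a case of the Brascamp--Lieb inequality on finite abelian groups \cite{Christ13,BJ22}. A short proof is given in the Appendix. All norms are with respect to counting measure.

\begin{lemma}\label{lem:BL}
Let $\pi_j:K\to K_j$, $j=1,\dots,r$, be linear maps between finite-dimensional spaces over $\F_p$. There is a subspace $T\subseteq K$ such that, for all $f_j:K_j\to[0,\infty)$,
\begin{equation*}
\sum_{v\in K}\prod_jf_j(\pi_jv)\le p^{\dim T-\frac12\sum_j\dim\pi_jT}\prod_j\|f_j\|_2.
\end{equation*}
\end{lemma}

The second lemma reduces Theorem~\ref{thm:UB} to $t=1$. The tensor product of two stabilizer states held by the same parties corresponds to $S\oplus S'$, with local forms $\omega_a\oplus\omega_a'$.

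\begin{lemma}\label{lem:add}
$\mu(S\oplus S')=\mu(S)+\mu(S')$, and hence $\eta(S\oplus S')=\eta(S)+\eta(S')$.
\end{lemma}

\begin{IEEEproof}
Direct sums of optimal pairs give ``$\ge$''. Conversely, let $(U,V)$ be locally orthogonal in $S\oplus S'$, and let $\pi,\pi'$ be the projections onto the two summands. Then $(U\cap S,\pi V)$ is locally orthogonal in $S$, and $(\pi'U,V\cap S')$ is locally orthogonal in $S'$. By rank--nullity, the four dimensions add up to $\dim U+\dim V$.
\end{IEEEproof}

\subsection{Passing to Phase Space}

Fix a product state $\phi$ and put $f_a(v_a)=|\bra{\phi_a}W(v_a)\ket{\phi_a}|$. Orthogonality of the Weyl operators gives
\begin{equation}\label{eq:parseval}
\|f_a\|_2^2=p^{n_a},\qquad
\ket\phi\bra\phi=p^{-n}\sum_vc(v)W(v),\qquad |c(v)|=\prod_af_a(v_a).
\end{equation}

If $v\notin S^\perp$, then $W(v)$ changes the syndrome, so $\Pi W(v)\Pi=0$. If $v\in S^\perp$, then $\Pi W(v)\Pi=W(v)\Pi$, which has squared Hilbert--Schmidt norm $p^{n-k}$. Two operators $W(v)\Pi$ and $W(v')\Pi$ with $v,v'\in S^\perp$ differ by a phase if $v-v'\in S$. Otherwise they are orthogonal, because $\Tr W(v'-v)\Pi=0$.

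For a coset $y\in S^\perp/S$, define $F(y)=\sum_{v\in y}\prod_af_a(v_a)$. The rank-one operator $\Pi\ket\phi\bra\phi\Pi$ has Hilbert--Schmidt norm $\bra\phi\Pi\ket\phi$. Using the triangle inequality within each coset and orthogonality between cosets, we obtain
\begin{equation}\label{eq:step1}
\bra\phi\Pi\ket\phi\le p^{-n}\,p^{(n-k)/2}\,\|F\|_2.
\end{equation}

\subsection{Applying the Classical Inequality}

Since $f_a(0)=1$, the function $F$ is nonzero. Put $g=F/\|F\|_2$. Then
\begin{equation*}
\|F\|_2=\sum_{v\in S^\perp}g(v+S)\prod_af_a(v_a).
\end{equation*}
Apply Lemma~\ref{lem:BL} on $K=S^\perp$ to the $m$ maps $v\mapsto v_a$ and the quotient map $v\mapsto v+S$. The image of a subspace $T$ under the quotient map has dimension $\dim T-\dim(T\cap S)$. By \eqref{eq:parseval}, the product of the norms is $p^{n/2}$. Together with \eqref{eq:step1}, this shows that for some $T\subseteq S^\perp$,
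\begin{equation}\label{eq:step2}
\bra\phi\Pi\ket\phi\le p^{\frac12\left(-k+\dim T+\dim(T\cap S)-\sum_a\dim T_a\right)}.
\end{equation}

\subsection{Pairing the Subspace with a Symplectic Complement}

For any subspace $C$ we have $(S\cap C^\perp)^\perp=S^\perp+C$. Therefore
\begin{equation}\label{eq:dual}
\dim(S\cap C^\perp)=k-\dim C+\dim(S^\perp\cap C).
\end{equation}
Take
\begin{equation*}
C=\bigoplus_aT_a,\qquad U=T\cap S,\qquad V=S\cap C^\perp.
\end{equation*}
If $u\in U$, then its component $u_a$, padded with zeros, lies in $C$. Thus $\omega_a(u,v)=0$ for every $v\in V$, and $(U,V)$ is locally orthogonal.

Since $T\subseteq S^\perp\cap C$, identity \eqref{eq:dual} gives $\dim V\ge k-\sum_a\dim T_a+\dim T$. The exponent in \eqref{eq:step2} is therefore at most
\begin{equation*}
\tfrac12(-2k+\dim U+\dim V)\le-\eta(S).
\end{equation*}
This proves Theorem~\ref{thm:UB} for $t=1$. For general $t$, apply this case to $S^{\oplus t}$ and use Lemma~\ref{lem:add}.

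\section{Proof of Theorem 2: Achievability}\label{Ach}

\subsection{From a Locally Commuting Subspace to a Product Basis}

\begin{lemma}\label{lem:basis}
Let $L\subseteq S$ be locally commuting. There is a product basis of stabilizer states in which every $\hat s$ with $s\in L$ is diagonal. Some vector $\phi$ of this basis satisfies $\bra\phi\Pi\ket\phi\ge p^{\dim L-k}$.
\end{lemma}

\begin{IEEEproof}
Each $L_a$ is isotropic. Extend it to a Lagrangian subspace $M_a$ of $\F_p^{2n_a}$, and let party $a$ use the joint eigenbasis of the operators $W(v)$, $v\in M_a$. Put $M=\bigoplus_aM_a$, so that $L\subseteq M=M^\perp$.

In a basis vector $\phi$, every $W(v)$ with $v\notin M$ has expectation zero. On $S\cap M$, the map $s\mapsto\bra\phi\hat s\ket\phi$ is a character. Hence $\bra\phi\Pi\ket\phi$ equals either $0$ or $p^{\dim(S\cap M)-k}$. The second value occurs because $\Tr\Pi>0$.
\end{IEEEproof}

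\subsection{Cancelling Commutators across Copies}

Let $(U,V)$ be an optimal pair. The pair $(U\cap V,U+V)$ is also locally orthogonal and has the same total dimension. We may therefore assume $U\subseteq V$.

If $t_0$ divides $t$, there is a subspace $D\subseteq\F_p^t$ of dimension $t/2$ on which the dot product vanishes. By taking direct sums, it suffices to give one for $t=t_0$.
\begin{enumerate}[(i)]
\item If $p\not\equiv3\pmod4$, choose $\alpha$ with $\alpha^2=-1$, and let $D$ be spanned by $(1,\alpha)$.
\item If $p\equiv3\pmod4$, choose $\alpha,\beta$ with $\alpha^2+\beta^2=-1$, which is possible in every finite field. Let $D$ be spanned by $(1,0,\alpha,\beta)$ and $(0,1,-\beta,\alpha)$.
\end{enumerate}

Identify $S^{\oplus t}$ with $S\otimes\F_p^t$. The local form of party $a$ becomes the tensor product of $\omega_a$ with the dot product. Define
\begin{equation}\label{eq:L}
L=U\otimes\F_p^t+V\otimes D.
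\end{equation}
The first summand is locally orthogonal to $V\otimes\F_p^t$, which contains $L$. The second summand is locally commuting by the choice of $D$. Hence $L$ is locally commuting, and
\begin{equation*}
\dim L=t\dim U+\tfrac t2(\dim V-\dim U)=\tfrac t2\mu(S).
\end{equation*}
Lemma~\ref{lem:basis} now gives a product of stabilizer states with $\bra\phi\Pi^{\otimes t}\ket\phi\ge p^{-t\eta(S)}$. This matches Theorem~\ref{thm:UB}.

\subsection{The Entanglement Measures}

By definition, $E_G(\rho_S)=-\log h(\Pi)+(n-k)\log p$. We recall the twirling argument of \cite{HMMOV08}, which shows that
\begin{equation}\label{eq:ER}
E_R(\rho_S)=-\log h(\Pi).
\end{equation}

For separable $\sigma$, data processing under the measurement $\{\Pi,I-\Pi\}$ gives $D(\rho_S\|\sigma)\ge-\log\Tr\Pi\sigma\ge-\log h(\Pi)$.

Conversely, take a product state $\phi$ attaining $h(\Pi)$, and let $\sigma$ be the average of $W(v)\ket\phi\bra\phi W(v)^\dagger$ over $v\in S^\perp$. This state is separable. It satisfies $\Tr\Pi\sigma=h(\Pi)$, because these Weyl operators commute with $\Pi$. The averaging removes all Weyl components outside $S$, so $\sigma$ is a mixture of syndrome states in which $\rho_S$ has weight $h(\Pi)$. Hence $D(\rho_S\|\sigma)=-\log h(\Pi)$.

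Applying these identities to $S^{\oplus t}$ gives the formulas in Theorem~\ref{thm:tight}. The limits exist by subadditivity, so they can be taken along multiples of $t_0$. Additivity follows from Lemma~\ref{lem:add}.

Finally, \eqref{eq:eta} is an instance of the following problem, with $B_a$ the matrix of $\omega_a$ in a basis of $S$.

\begin{fact}[\cite{IQS18,HH21}]
Given $k\times k$ matrices $B_1,\dots,B_m$ over a fixed finite field, the maximum of $\dim U+\dim V$ over subspaces with $u^{\mathsf T}B_av=0$ for all $u\in U$, $v\in V$ and all $a$ can be computed in deterministic polynomial time.
\end{fact}

This completes the proof of Theorem~\ref{thm:tight}.

\subsection{Proof of Corollary~\ref{cor:access}}

Each code state $\rho_j$ is conjugate to $\rho_S^{\otimes t}$ by local unitaries. By Theorem~\ref{thm:UB}, a separable measurement $\{M_j\}$ has success probability
\begin{equation*}
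\frac1N\sum_j\Tr M_j\rho_j
\le\frac{p^{-t\eta(S)}}{Np^{t(n-k)}}\sum_j\Tr M_j
=\frac{p^{t\mu(S)/2}}{N}.
\end{equation*}
For achievability, take $L$ from \eqref{eq:L}. For each of its $p^{t\mu(S)/2}$ characters, choose one extension to $S^{\oplus t}$ and use the corresponding syndrome state. The product basis of Lemma~\ref{lem:basis} reveals the eigenvalues of all $\hat s$ with $s\in L$, and hence the message.

\section{Proof of Theorem 3: Graph States}\label{Graph}

Here $p=2$, $k=n$ and $S=S^\perp$. We need two known facts, in which $N(J)$ denotes the set of neighbors of a vertex set $J$.

\begin{fact}\label{fact:graph}
\begin{enumerate}[(i)]
\item Two graph states are related by local Clifford gates if and only if their graphs are related by local complementations \cite{VDD04}.
\item The fractional vertex cover problem has a half-integral optimum \cite{NT74}. Equivalently, $\tau_f(G)$ is the minimum of $\frac12(n-|J|+|N(J)|)$ over independent sets $J$.
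\end{enumerate}
\end{fact}

\subsection{From a Cover to a Pair}

Identify $S$ with $\F_2^n$ through $x\mapsto(x,Ax)$, so that
\begin{equation*}
\omega_a(x,y)=x_a(Ay)_a+y_a(Ax)_a.
\end{equation*}
Let $J$ be independent. If $x$ is supported on $J$ and $y$ is supported outside $N(J)$, both terms vanish for every $a$. Thus $\mu(S)\ge|J|+n-|N(J)|$, and so $\eta(G)\le\tau_f(G)$. Local Clifford gates preserve every $\omega_a$. Hence $\eta(G)\le\tau_f(G')$ for every $G'$ in the orbit of $G$.

\subsection{From a Pair to a Cover}

Take an optimal pair with $U\subseteq V$. Then $U$ is locally commuting, so each $U_a$ has dimension at most one. Put
\begin{equation*}
B=\{a:U_a\ne0\},\qquad C=\bigoplus_{a\in B}U_a,\qquad r=\dim(S\cap C).
\end{equation*}
We have $U\subseteq S\cap C$ and $V\subseteq S\cap C^\perp$. By \eqref{eq:dual},
\begin{equation}\label{eq:muB}
\mu(S)\le n-|B|+2r.
\end{equation}

View $S\cap C$ as a binary code in $C\cong\F_2^B$, and choose an information set $J\subseteq B$ of size $r$. Apply local Clifford gates so that $U_a$ is spanned by $X_a$ for $a\in J$ and by $Z_a$ for $a\in B\setminus J$. For each $j\in J$, the space $S$ then contains an element $g_j$ that is $X$ at $j$, is $Z$ on a subset of $B\setminus J$, and is trivial elsewhere.

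Let $\mathcal Z_R$ be the span of the $Z_a$ with $a\in R$. We claim that $S\cap\mathcal Z_B=0$. An element of this intersection commutes with every $g_j$, so it is trivial on $J$. It therefore lies in $S\cap C$ and vanishes on the information set, so it is zero.

We now add the remaining vertices one at a time. Suppose that $R\supseteq B$, $S\cap\mathcal Z_R=0$ and $a\notin R$. At most one of the three nonzero vectors $e$ at qubit $a$ satisfies $(e+\mathcal Z_R)\cap S\ne\emptyset$, since two such vectors would give anticommuting elements of $S$. Choose a vector $e$ without this property, and map it to $Z_a$ by a Clifford gate on $a$. Then $S\cap\mathcal Z_{R\cup\{a\}}=0$, and the $g_j$ are unchanged.

At the end, $S$ contains no nonzero element of pure $Z$ type. Hence $S=\{(x,A'x)\}$ for a symmetric matrix $A'$. Phase gates clear its diagonal, and Pauli gates fix the signs. By Fact~\ref{fact:graph}(i), we obtain a graph $G'$ in the orbit of $G$. For $j\in J$, column $j$ of $A'$ is the $Z$ part of $g_j$. Thus $J$ is independent in $G'$ and $N(J)\subseteq B\setminus J$. By \eqref{eq:muB},
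\begin{equation*}
\tau_f(G')\le\tfrac12(n+|B|-2r)\le n-\tfrac12\mu(S)=\eta(G).
\end{equation*}

\subsection{Vertex-Transitive Graphs}

The pair $(0,S)$ gives $\eta(G)\le n/2$. The subspaces $\ker A$ and $\ker(A+I)$ consist of the stabilizers of pure $X$ type and pure $Y$ type, respectively. They are locally commuting, so $\eta(G)$ is at most $\rank A$ and at most $\rank(A+I)$.

For the reverse inequality, let $(U,V)$ and $(U',V')$ be optimal pairs, not necessarily nested. The pairs $(U\cap U',V+V')$ and $(U+U',V\cap V')$ are locally orthogonal, and their dimensions add up to $2\mu(S)$. Both are therefore optimal. It follows that the intersection $U_0$ of all first components belongs to an optimal pair $(U_0,V_0)$. The space $U_0$ is invariant under the automorphisms of $G$. Also $U_0\subseteq V_0$, because $(V_0,U_0)$ is optimal.

If $U_0=0$, then $\mu(S)=n$ and $\eta(G)=n/2$. Otherwise, by transitivity, $(U_0)_a$ is spanned by the same Pauli operator at every vertex. Local orthogonality confines $(V_0)_a$ to the same line. The operator is not $Z$, since $S$ has no nonzero element of pure $Z$ type. Hence $V_0$ lies in $\ker A$ or in $\ker(A+I)$, and $\eta(G)\ge n-\dim V_0$ is at least the corresponding rank. This proves Theorem~\ref{thm:graph}.

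\begin{remark}
On a ring, a vector in either kernel is determined by two consecutive entries. Both ranks are at least $n-2$, so $\eta=n/2$ for $n\ge4$.

Similarly, consider the triangular lattice on $\mathbb Z_\ell^2$, with steps $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,1)$. A vector in either kernel is determined by four consecutive diagonals $i+j=\mathrm{const}$. Both ranks are at least $\ell^2-4\ell$, so $\eta=\ell^2/2$ for $\ell\ge8$.
\end{remark}

\section{Proof of Theorem 4: Gaussian States}\label{Gauss}

The Wigner function now replaces the Weyl expansion. A pure Gaussian state with covariance $\Sigma$ has $\det\Sigma=1$ and Wigner function $\pi^{-n}e^{-\xi^{\mathsf T}\Sigma^{-1}\xi}$ on $\mathbb R^{2n}$. For arbitrary pure states, Moyal's identity reads
\begin{equation}\label{eq:moyal}
|\langle\psi|\phi\rangle|^2=(2\pi)^n\int w_\psi(\xi)w_\phi(\xi)\,d\xi.
\end{equation}
In particular, pure Gaussian states with covariances $\Sigma$ and $\Gamma$ have squared overlap $\det((\Sigma+\Gamma)/2)^{-1/2}$. The role of Lemma~\ref{lem:BL} is played by the following inequality.

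\begin{fact}[{\cite[Theorem 1]{CDP15}}]\label{fact:holder}
Let $(X_1,\dots,X_m)$ be jointly Gaussian centered vectors whose covariance $Q$ satisfies $Q\preceq2\bigoplus_aQ_{aa}$. Then, for nonnegative measurable functions $g_a$,
\begin{equation*}
\mathbb E\prod_ag_a(X_a)\le\prod_a\bigl(\mathbb E\,g_a(X_a)^2\bigr)^{1/2}.
\end{equation*}
\end{fact}

If $\Gamma\in\mathcal P$, then $\Gamma^{-1/2}$ is block diagonal and symplectic, so it is implemented by local Gaussian unitaries. Congruence by this matrix preserves $\mathcal P$, all overlaps and condition \eqref{eq:crit}. We may therefore normalize any given $\Gamma$ to $I$.

\subsection{Existence of a Solution}

The set $\mathcal P$ is closed, and $\det(\Sigma+\Gamma)\ge1+\Tr\Sigma^{-1}\Gamma$. Hence $\det(\Sigma+\Gamma)$ attains its minimum on $\mathcal P$. Normalize a minimizer to $I$, and put $K=I-2(I+\Sigma)^{-1}$.

Purity gives $\Omega^{\mathsf T}\Sigma\Omega=\Sigma^{-1}$. Since $(I+\Sigma^{-1})^{-1}=I-(I+\Sigma)^{-1}$, it follows that $\Omega^{\mathsf T}K\Omega=-K$. The matrix $\Omega$ is block diagonal, so $\Theta=\bigoplus_aK_{aa}$ satisfies the same relation. Thus $\Tr\Theta=0$, and $e^{s\Theta}\in\mathcal P$ for all real $s$. By minimality,
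\begin{equation*}
0=\frac{d}{ds}\log\det(\Sigma+e^{s\Theta})\Big|_{s=0}
=\tfrac12\Tr(I-K)\Theta=-\tfrac12\sum_a\Tr K_{aa}^2.
\end{equation*}
The blocks $K_{aa}$ are real and symmetric, so they all vanish. This is \eqref{eq:crit}.

\subsection{Every Solution Is Globally Optimal}

Let $\Gamma=I$ satisfy \eqref{eq:crit}, and put $C=(I+\Sigma^{-1})^{-1}$. Then $C_{aa}=\frac12I$ and $C\preceq I$. Hence a Gaussian vector $X$ with covariance $C/2$ satisfies the hypothesis of Fact~\ref{fact:holder}. Its block $X_a$ has density $(2/\pi)^{n_a}e^{-2|\xi_a|^2}$.

Let $\phi$ be any product state, with local Wigner functions $w_a$, and put $g_a(\xi_a)=|w_a(\xi_a)|e^{|\xi_a|^2}$. By \eqref{eq:moyal}, $\int w_a^2=(2\pi)^{-n_a}$. Therefore $\mathbb E\,g_a(X_a)^2=\pi^{-2n_a}$, and
\begin{align*}
|\langle\psi|\phi\rangle|^2
&\le2^n\int e^{-\xi^{\mathsf T}C^{-1}\xi}\prod_ag_a(\xi_a)\,d\xi\\
&=(2\pi)^n\sqrt{\det C}\;\mathbb E\prod_ag_a(X_a)\\
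&\overset{(a)}{\le}2^n\sqrt{\det C}
\overset{(b)}{=}\det\Bigl(\frac{\Sigma+I}{2}\Bigr)^{-1/2}.
\end{align*}
Here (a) is Fact~\ref{fact:holder}, and (b) uses $\det\Sigma=1$. The last expression is the squared overlap of $\psi$ with the vacuum. The vacuum is therefore a closest product state.

\subsection{Additivity and Mixed States}

Condition \eqref{eq:crit} is preserved under direct sums. This proves additivity for pure Gaussian states.

A mixed Gaussian state $\rho$ has a Gaussian purification $\psi$. Give the purifying modes to a new party $R$. For every $\phi$,
\begin{equation*}
\bra\phi\rho\ket\phi=\max_{\phi_R}|\langle\psi|\phi\otimes\phi_R\rangle|^2.
\end{equation*}
Hence $E_G(\rho)=E_G(\psi)$, and the first $m$ factors of a Gaussian closest product state of $\psi$ attain $h(\rho)$. Additivity follows by taking tensor products of purifications. This completes the proof of Theorem~\ref{thm:gauss}.

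\begin{remark}
Let $Z$ be complex symmetric with $\|Z\|<1$, and let $\psi\propto\exp(\frac12\sum_{ij}Z_{ij}b_i^\dagger b_j^\dagger)\ket0$, where the $b_i^\dagger$ are creation operators. With positions listed before momenta, this state has
\begin{equation*}
K=\begin{pmatrix}\operatorname{Re}Z&\operatorname{Im}Z\\ \operatorname{Im}Z&-\operatorname{Re}Z\end{pmatrix}.
\end{equation*}
If all blocks $Z_{aa}$ vanish, the vacuum satisfies \eqref{eq:crit}, and $E_G(\psi)=-\frac12\log\det(I-Z^\dagger Z)$.
\end{remark}

\section{Discussion}\label{Disc}

\subsection{When One Copy Suffices}

If $S$ has a locally commuting subspace of dimension $\mu(S)/2$, then Lemma~\ref{lem:basis} shows that Theorem~\ref{thm:UB} is tight at $t=1$.

This is always so for a CSS group $S=S_X\oplus S_Z$. Let $(U,V)$ be optimal, and let $\pi_Z$ be the projection onto $S_Z$. Each $\omega_a$ vanishes on $S_X$ and on $S_Z$, so both
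\begin{equation*}
(U\cap S_X)\oplus\pi_ZV\qquad\text{and}\qquad(V\cap S_X)\oplus\pi_ZU
\end{equation*}
are locally commuting. Their dimensions add up to $\mu(S)$, so each has dimension $\mu(S)/2$. The basis in Lemma~\ref{lem:basis} can then be chosen of CSS type. This agrees with the single-copy results of \cite{ZCH10,DZ25}.

\subsection{What Is Not Determined}

For a general stabilizer state we do not determine the single-copy value. The five-qubit ring shows that it can exceed $\eta(S)\log p$ and can require non-stabilizer product states.

Identity \eqref{eq:ER} uses the fact that $\rho_S$ is proportional to a stabilizer projector. It does not cover graph states under general Pauli noise. For Gaussian states, Theorem~\ref{thm:gauss} determines $E_G$ but not $E_R^\infty$.

\section{Conclusion}\label{Conc}

We have determined the regularized relative entropy of entanglement, the regularized geometric measure and the local reading capacity of every stabilizer state on qudits of prime dimension. A single optimization over pairs of subspaces gives all three. For qubits, two copies attain the limit, and for graph states the answer is a fractional vertex cover number.

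The same passage to phase space shows that every Gaussian state has a Gaussian closest product state, and that the geometric measure is additive on Gaussian states. In both settings the bound obtained by discarding all phases is asymptotically exact.

\appendix[Proof of Lemma~\ref{lem:BL}]

We use the entropic form of the inequality \cite{CCE09} and a doubling argument in the style of \cite{Lieb90,GN14}. For a random variable $X$ on $K$, put
\begin{equation*}
\Phi(X)=H(X)-\tfrac12\sum_jH(\pi_jX).
\end{equation*}
Let $\Phi^*$ be its maximum, which exists by compactness.

Let $X$ and $X'$ be independent maximizers, and put $Y=X+X'$. By the chain rule,
\begin{align*}
H(X)+H(X')&=H(Y)+H(X\mid Y),\\
H(\pi_jX)+H(\pi_jX')&=H(\pi_jY)+H(\pi_jX\mid\pi_jY)\ge H(\pi_jY)+H(\pi_jX\mid Y).
\end{align*}
It follows that
\begin{equation*}
2\Phi^*\le\Phi(Y)+\sum_y\Pr\{Y=y\}\,\Phi(X\mid Y=y)\le\Phi(Y)+\Phi^*.
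\end{equation*}
Thus $Y$ is a maximizer as well.

Translate a maximizer so that it takes the value $0$ with positive probability. All sums of independent copies of it are maximizers. These sums form an aperiodic random walk, so their laws converge to the uniform law on the subgroup $T$ generated by the support. Since $p$ is prime, $T$ is a subspace. By continuity,
\begin{equation*}
\Phi^*=\Bigl(\dim T-\tfrac12\sum_j\dim\pi_jT\Bigr)\log p.
\end{equation*}

Now let $\Lambda=\sum_v\prod_jf_j(\pi_jv)$, which we may assume positive. Give $X$ the law $\prod_jf_j(\pi_jv)/\Lambda$. Jensen's inequality yields $H(\pi_jX)+\mathbb E\log f_j(\pi_jX)^2\le\log\|f_j\|_2^2$. Hence
\begin{equation*}
\log\Lambda=H(X)+\sum_j\mathbb E\log f_j(\pi_jX)\le\Phi^*+\sum_j\log\|f_j\|_2,
\end{equation*}
which is the claimed inequality.

\begin{thebibliography}{99}

\bibitem{VPRK97} V.~Vedral, M.~B. Plenio, M.~A. Rippin, and P.~L. Knight, ``Quantifying entanglement,'' \emph{Phys. Rev. Lett.}, vol.~78, p.~2275, 1997.

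\bibitem{WG03} T.-C. Wei and P.~M. Goldbart, ``Geometric measure of entanglement and applications to bipartite and multipartite quantum states,'' \emph{Phys. Rev. A}, vol.~68, 042307, 2003.

\bibitem{WH02} R.~F. Werner and A.~S. Holevo, ``Counterexample to an additivity conjecture for output purity of quantum channels,'' \emph{J. Math. Phys.}, vol.~43, p.~4353, 2002.

\bibitem{ZCH10} H.~Zhu, L.~Chen, and M.~Hayashi, ``Additivity and non-additivity of multipartite entanglement measures,'' \emph{New J. Phys.}, vol.~12, 083002, 2010.

\bibitem{HEB04} M.~Hein, J.~Eisert, and H.~J. Briegel, ``Multiparty entanglement in graph states,'' \emph{Phys. Rev. A}, vol.~69, 062311, 2004.

\bibitem{MMV07} D.~Markham, A.~Miyake, and S.~Virmani, ``Entanglement and local information access for graph states,'' \emph{New J. Phys.}, vol.~9, 194, 2007.

\bibitem{Chen10} X.-Y. Chen, ``Entanglement of graph states up to eight qubits,'' \emph{J. Phys. B}, vol.~43, 085507, 2010.

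\bibitem{HM13} M.~Hajdu\v{s}ek and M.~Murao, ``Direct evaluation of pure graph state entanglement,'' \emph{New J. Phys.}, vol.~15, 013039, 2013.

\bibitem{HMMOV06} M.~Hayashi, D.~Markham, M.~Murao, M.~Owari, and S.~Virmani, ``Bounds on multipartite entangled orthogonal state discrimination using local operations and classical communication,'' \emph{Phys. Rev. Lett.}, vol.~96, 040501, 2006.

\bibitem{HMMOV08} M.~Hayashi, D.~Markham, M.~Murao, M.~Owari, and S.~Virmani, ``Entanglement of multiparty-stabilizer, symmetric, and antisymmetric states,'' \emph{Phys. Rev. A}, vol.~77, 012104, 2008.

\bibitem{DZ25} S.~Dartois and G.~Z\'emor, ``The injective norm of CSS quantum error-correcting codes,'' arXiv preprint, 2025.

\bibitem{Lieb90} E.~H. Lieb, ``Gaussian kernels have only Gaussian maximizers,'' \emph{Invent. Math.}, vol.~102, pp.~179--208, 1990.

\bibitem{Christ13} M.~Christ, ``The optimal constants in H\"older--Brascamp--Lieb inequalities for discrete commutative groups,'' arXiv preprint, 2013.

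\bibitem{BJ22} J.~Bennett and E.~Jeong, ``Fourier duality in the Brascamp--Lieb inequalities,'' \emph{Math. Proc. Cambridge Philos. Soc.}, vol.~173, 2022.

\bibitem{CDP15} W.-K. Chen, N.~Dafnis, and G.~Paouris, ``Improved H\"older and reverse H\"older inequalities for Gaussian random vectors,'' \emph{Adv. Math.}, vol.~280, pp.~643--689, 2015.

\bibitem{Mon17} A.~Montanaro, ``Learning stabilizer states by Bell sampling,'' arXiv:1707.04012, 2017.

\bibitem{GNW21} D.~Gross, S.~Nezami, and M.~Walter, ``Schur--Weyl duality for the Clifford group with applications: Property testing, a robust Hudson theorem, and de Finetti representations,'' \emph{Commun. Math. Phys.}, vol.~385, pp.~1325--1393, 2021.

\bibitem{IQS18} G.~Ivanyos, Y.~Qiao, and K.~V. Subrahmanyam, ``Constructive non-commutative rank computation is in deterministic polynomial time,'' \emph{Comput. Complexity}, vol.~27, pp.~561--593, 2018.

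\bibitem{HH21} M.~Hamada and H.~Hirai, ``Computing the nc-rank via discrete convex optimization on CAT(0) spaces,'' \emph{SIAM J. Appl. Algebra Geom.}, vol.~5, pp.~455--478, 2021.

\bibitem{VDD04} M.~Van den Nest, J.~Dehaene, and B.~De Moor, ``Graphical description of the action of local Clifford transformations on graph states,'' \emph{Phys. Rev. A}, vol.~69, 022316, 2004.

\bibitem{NT74} G.~L. Nemhauser and L.~E. Trotter, ``Properties of vertex packing and independence system polyhedra,'' \emph{Math. Program.}, vol.~6, pp.~48--61, 1974.

\bibitem{CCE09} E.~A. Carlen and D.~Cordero-Erausquin, ``Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities,'' \emph{Geom. Funct. Anal.}, vol.~19, pp.~373--405, 2009.

\bibitem{GN14} Y.~Geng and C.~Nair, ``The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, pp.~2087--2104, 2014.

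\end{thebibliography}

\end{document}
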